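\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\ql}{\mathscr{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vk}{\varkappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\spec}{\mathrm{Sp}}
\newcommand{\spe}{\mathrm{Sp_{ess}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Essential spectrum without bounded geometry]
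{On the essential spectrum of quasi-local operators\\
without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an unbounded separable metric space and $A$ a locally compact
quasi-local operator on an $L^p$ space over $X$. Each ultrafilter $\vk$
tending to infinity determines a localization $A^\vk$. We find exactly when
the essential spectrum of every such $A$ coincides, away from zero, with the
union of the spectra of its localizations: always if $p=1$ or $p=\infty$, and
if and only if $X$ has property A if $1<p<\infty$. Neither bounded geometry,
nor a group action, nor uniform regularity of $A$ is assumed. The proof shows
that property A, metric sparsification and operator norm localization are
equivalent for all separable metric spaces. As applications we characterize
the second countable locally compact groups, and the complete Riemannian
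manifolds, on which the formula is valid. On a non-exact group the union need
not even be a Borel set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Elliptic algebra of a group}\label{ss:group}

Let $X$ be a noncompact second countable locally compact group, equipped with
a left Haar measure and a proper left invariant metric $d$ which defines its
topology. Fix $1\le p\le\infty$. A kernel $k:X^2\to\C$ is \emph{controlled} if
$k(x,y)=0$ when $d(x,y)$ is large enough. We write $\re_p$ for the norm closure
in $B(L^p(X))$ of the integral operators with bounded, uniformly continuous,
controlled kernels. For $X=\R^d$ and $p=2$ this is Georgescu's elliptic
algebra \cite[\S1.2]{G}.

Set $(U_xu)(y)=u(xy)$ and $\tau_x(A)=U_xAU_x^{-1}$, and let $X^\dagger$ be the
set of ultrafilters on $X$ which contain no bounded set. If $A$ has kernel
$k(y,z)$ then $\tau_x(A)$ has kernel $k(xy,xz)$. So, by Ascoli's theorem and
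the Schur test, for $A\in\re_p$ and $\vk\in X^\dagger$ the limit
\[
A_\vk=\lim_{x\to\vk}\tau_x(A)\in\re_p
\]
exists in the \emph{local topology}, given by the seminorms
$\|A1_B\|+\|1_BA\|$ with $B$ a ball. We write $\spec(A)$ for the spectrum,
$\spe(A)$ for the set of $\lambda$ such that $A-\lambda$ is not Fredholm, and
$\T$ for the unit circle.

We begin with the consequence of our results which needs no further
definitions. Recall that a group is \emph{exact} if its reduced crossed
product functor preserves short exact sequences. Amenable groups and almost
connected groups are exact, while some finitely generated groups are not; see
\cite{BCL}. A set is \emph{analytic} if it is empty or a continuous image of
$\N^\N$.

\begin{theorem}\label{th:group}
{\rm(a)} If $X$ is exact, or if $p\in\{1,\infty\}$, then
\begin{equation}\label{eq:group}
\spe(A)=\textstyle\bigcup_{\vk\in X^\dagger}\spec(A_\vk)
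\qquad\text{for all }A\in\re_p .
\end{equation}
{\rm(b)} Let $X$ be non-exact, $1<p<\infty$ and $\Lambda,M\subset\T$. There is
a contraction $A\in\re_p$ with
\[
\T\cap\textstyle\bigcup_{\vk\in X^\dagger}\spec(A_\vk)=\Lambda
\quad\text{and}\quad \T\cap\spe(A)=M
\]
if and only if $\Lambda$ is analytic, $M$ is closed and $\Lambda\subset M$.
\end{theorem}

\textbf{Remark.} Let $\ca\supset C_0(X)+\C$ be a $C^*$-algebra of bounded
uniformly continuous functions which is stable under right translations. The
kernels $\varphi(x)\psi(x^{-1}y)$, with $\varphi\in\ca$ and
$\psi\in C_{\rm c}(X)$, generate the crossed product
$\ca\rtimes X\subset\re_p$. For $A$ in this algebra, $A_\vk$ depends only on
the character $\varphi\mapsto\lim_\vk\varphi$ of $\ca$, and these are all the
characters which vanish on $C_0(X)$. Hence the main theorem of \cite{G}
(Theorem 1.6 there) is the case $X=\R^d$, $p=2$ of (a).

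\subsection{General spaces}\label{ss:spaces}

From now on $X$ is any unbounded separable metric space, $B_x(r)$ is the closed
ball of center $x$ and radius $r>0$, and $X^\dagger$ is defined as above. Let
$\mu$ be a $\sigma$-finite Borel measure which is positive on balls, $E\ne0$ a
complex Banach space, and $\ch=L^p(X,\mu;E)$. Bounded Borel functions act on
$\ch$ by multiplication and on the dual $\ch'$ by transposition. A vector $u$
is \emph{supported} in a Borel set $F$ if $1_Fu=u$. For $S\in B(\ch)$ let
\[
\omega_S(t)=\sup\{\|1_FS1_G\|\mid F,G\text{ Borel},\ \dist(F,G)\ge t\}.
\]
The operator $S$ has \emph{propagation} at most $r$ if $\omega_S(t)=0$ for
$t>r$. Following Roe, $S$ is called \emph{quasi-local} if $\omega_S(t)\to0$ as
$t\to\infty$, and \emph{locally compact} if $1_BS$ and $S1_B$ are compact for
all balls $B$. The locally compact quasi-local operators form a closed algebra
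$\ql$. On a group we have $\re_p\subset\ql$, but the elements of $\ql$ are not
required to be regular uniformly in space.

We say that $X$ has \emph{property A} if for all $r,\veps>0$ there is $\theta$
such that on each finite set $K\subset X$ there are finitely many functions
$\phi_i:K\to[0,1]$ with
\begin{equation}\label{eq:A}
\sum_i\phi_i=1,\quad \diam\supp\phi_i\le\theta,\quad
\sum_i|\phi_i(x)-\phi_i(y)|\le\veps\ \text{ if } d(x,y)\le r .
\end{equation}
This is a coarse invariant. If the balls of $X$ are finite, one may add up the
$\phi_i$ according to a chosen point of their support and let $K$ exhaust $X$
by a diagonal argument. So for proper spaces we get the usual condition of
Higson and Roe, which under bounded geometry is equivalent to Yu's original
definition \cite{HR}. Here \emph{bounded geometry} means that $X$ is coarsely
equivalent to a space in which the balls of each given radius have bounded
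cardinality.

\subsection{Localizations at infinity}\label{ss:loc}

There are no translations on $X$, and even on $\R^d$ the translates of an
operator in $\ql$ need not have strong limits. So we move the vectors instead.
Let $\vk\in X^\dagger$. The ultrapower of $\ch$ is the space of bounded
families $(u_x)_{x\in X}$ in $\ch$, with the seminorm
$\lim_{x\to\vk}\|u_x\|$, modulo null families. We define $\ch^\vk$ as the
closure in the ultrapower of the classes $[u_x]$ such that $u_x$ is supported
in $B_x(r)$, for some $r$ independent of $x$. If $S$ is quasi-local then
\[
S^\vk[u_x]=[Su_x]
\]
maps $\ch^\vk$ into itself, because the part of $Su_x$ outside $B_x(r+t)$ has
norm at most $\omega_S(t)\|u_x\|$. We call $S^\vk$ the \emph{localization of
$S$ at $\vk$}.

The spectrum of $S^\vk$ can be read off from the restrictions of $S$ and its
transpose to balls, without ultrapowers (Lemma \ref{lm:nu}). For $A\in\re_p$
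and $p<\infty$, the operators $A^\vk$ and $A_\vk$ have the same nonzero
spectrum (Lemma \ref{lm:compare}).

\subsection{Main results}\label{ss:main}

The geometric input concerns two notions of Chen, Tessera, Wang and Yu
\cite{CTWY}. For $0<\delta<1$ consider the condition
\begin{itemize}
\item[(S$_\delta$)] for each $r$ there is $\theta$ such that, for every finite
Borel measure $m$ on $X$, there are countably many Borel sets $Y_k$ of diameter
$\le\theta$, at mutual distances $\ge r$, with
$m(X\setminus\bigcup_kY_k)\le\delta\, m(X)$.
\end{itemize}
The \emph{metric sparsification property} means that (S$_\delta$) holds for
some $\delta<1$. The \emph{operator norm localization property} means that
there is $c_0>0$, and for each $r$ a number $\theta$, with the following
property. For every Borel measure $m$ which is finite on balls, and every
operator $T$ on $L^2(X,m;\ell^2)$ of propagation $\le r$, some unit vector $u$
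with $\diam\supp u\le\theta$ satisfies $\|Tu\|\ge c_0\|T\|$.

\begin{theorem}\label{th:geom}
For a separable metric space the following are equivalent: property A;
{\rm(S$_\delta$)} for all $\delta$; the metric sparsification property; the
operator norm localization property.
\end{theorem}

The equivalence of the last two properties was posed as an open question in
\cite[\S4]{CTWY}. For spaces of bounded geometry the theorem is due to Sako
\cite{Sa} together with Brodzki, Niblo, \v{S}pakula, Willett and Wright
\cite{BNSWW}. We can now state the main result.

\begin{theorem}\label{th:main}
{\rm(a)} If $X$ has property A, or if $p\in\{1,\infty\}$, then for all
$A\in\ql$
\begin{equation}\label{eq:main}
\spe(A)\setminus\{0\}
=\textstyle\bigcup_{\vk\in X^\dagger}\spec(A^\vk)\setminus\{0\}.
\end{equation}
{\rm(b)} If $X$ does not have property A and $1<p<\infty$, then there is
$A\in\ql$ of finite propagation such that $1\in\spe(A)$ and
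$\sup_\vk\|A^\vk\|<1$. If $p=2$ and $E$ is a Hilbert space, then $A$ can be
chosen self-adjoint.
\end{theorem}

That the union needs no closure was discovered by Lindner and Seidel \cite{LS}
for rich band-dominated operators on $\mathbb Z^d$, and Georgescu \cite{G}
carried this over to crossed products by $\R^d$. \v{S}pakula and Willett
\cite{SW} treated rich operators on discrete spaces of bounded geometry with
property A for $1<p<\infty$, and Zhang \cite{Z} added the extreme exponents,
still under property A. Hagger and Seifert \cite{HS} treated metric measure
spaces of bounded geometry with property A and a suitable family of shifts.
For $1<p<\infty$, Theorem \ref{th:group}(a) is close to their result; see also
\cite{M,CNQ} for $C^*$-algebraic methods. The necessity of property A under
bounded geometry is shown in \cite{SW} by means of the ghost operators which
Roe and Willett \cite{RW} construct on $\ell^2$, and such ghosts are
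transferred to locally compact groups in \cite{BCL}. More recently, and again
under bounded geometry, Li, Zhang and Zhu \cite{LZZ} used ultrapowers to define
limit operators of quasi-local operators on Hilbert spaces, and Chung and Du
\cite{CD} showed that the ideal theory of $\ell^p$ uniform Roe algebras does
not require property A at the extreme exponents.

Theorem \ref{th:main} removes from both implications the bounded geometry
hypothesis, which is described in \cite[\S2]{SW} as apparently indispensable.
It also removes richness, and at $p=1,\infty$ it removes property A. We have
not found Theorem \ref{th:group}(b) in the literature, even for discrete
groups and $p=2$.

\begin{remark}\label{re:zero}
The inclusion $\spec(A^\vk)\subset\spe(A)$ holds on every $X$, also at the
point $0$. This point need not be removed from \eqref{eq:main} in the usual
situations. If all the projections $1_{B_x(1)}$ have infinite rank, then
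$0\in\spec(A^\vk)$ by local compactness. If $1_B$ has finite rank for all balls
$B$, apply the theorem to $A+1$.
\end{remark}

\begin{remark}
The result is stronger than that of \cite{G} already on $\R^d$. It applies to
constant magnetic fields and, after a change of metric, to the Stark
Hamiltonian, the two examples excluded in \cite[Rem.\ 1.8]{G}. On a complete
Riemannian manifold, Schr\"odinger operators alone detect property A (Theorem
\ref{th:schr}). Finally, quasi-locality cannot be dropped (Proposition
\ref{pr:max}).
\end{remark}

\section{Proof of Theorem \ref{th:geom}}\label{s:geom}

By separability we may fix, here and in Section \ref{s:proof}, a countable
Borel partition $(Q_i)$ of $X$ and points $x_i$ with $Q_i\subset B_{x_i}(1)$.

A standard rounding procedure \cite{KT} turns a partition of unity into a
random partition which rarely separates two given nearby points. Without
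bounded geometry, this does not imply that a given ball is rarely cut. We
repair this by a majority vote, which uses property A at a second, smaller
scale.

\begin{lemma}\label{lm:sparse}
Property A implies {\rm(S$_\delta$)} for every $\delta$, with finitely many
sets $Y_k$.
\end{lemma}

\begin{proof}
Fix $r,\eta>0$ and assume first that $m$ is carried by a finite set $K$. Let
$(\phi_i)$ satisfy \eqref{eq:A} for the pair $(r,1/2)$, with nonempty supports
of diameter $\le s$. Let $(\psi_k)$ satisfy \eqref{eq:A} for $(2s,\eta)$, with
supports of diameter $\le t$. The numbers $s,t$ do not depend on $K$. Choose
$a_i\in\supp\phi_i$.

Take independent random variables $k_1,t_1,k_2,t_2,\dots$, with $k_n$ uniform
on the index set of $(\psi_k)$ and $t_n$ uniform on $[0,1]$. Put
$\kappa(x)=k_n$ for the first $n$ such that $t_n<\psi_{k_n}(x)$. Almost surely
this is defined for all $x\in K$, and $x\in\supp\psi_{\kappa(x)}$. By looking
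at the first $n$ which is accepted by $x$ or by $y$ we get
\[
\mathbb P\big(\kappa(x)\ne\kappa(y)\big)
\le\frac{\sum_k|\psi_k(x)-\psi_k(y)|}{\sum_k\max(\psi_k(x),\psi_k(y))}
\le\eta\qquad\text{if } d(x,y)\le2s .
\]
Let $g_k=\sum_{\kappa(a_i)=k}\phi_i$ and $Y_k=\{x\in K\mid g_k(x)>3/4\}$. Each
point of $Y_k$ is within distance $s$ of $\supp\psi_k$, so
$\diam Y_k\le t+2s$. Since $\sum_kg_k=1$, for $x\in Y_k$ and $y\in Y_l$ with
$l\ne k$ we have
\[
\textstyle 1/2<g_k(x)-g_k(y)\le\sum_i|\phi_i(x)-\phi_i(y)|,
\]
hence $d(x,y)>r$. Finally,
\[
1-\max_kg_k(x)\le1-\sum_kg_k(x)^2
=\sum_{\kappa(a_i)\ne\kappa(a_j)}\phi_i(x)\phi_j(x).
\]
Only pairs with $d(a_i,a_j)\le2s$ contribute, so the expectation of the last
sum is at most $\eta$. By Markov's inequality
$\mathbb P(x\notin\bigcup_kY_k)\le4\eta$. Thus some outcome satisfies
$m(K\setminus\bigcup_kY_k)\le4\eta\,m(K)$.

For general $m$, keep finitely many $Q_i$ of total mass at least
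$(1-\eta)m(X)$ and move the mass of each to $x_i$. Apply the first part with
$r+2$ in place of $r$, and then replace each $x_i$ by $Q_i$. The total loss is
at most $5\eta\,m(X)$.
\end{proof}

For the converse we use linear programming duality; compare \cite{BN}. We fix
a maximal set $Z\subset X$ whose points are at mutual distances $\ge3$.

\begin{lemma}\label{lm:graph}
If $X$ does not have property A, then there are $r_0>0$ and $0<h<1$ with the
following property. For each $n$ and each bounded set $B$ there are a nonempty
finite set $Y\subset Z\setminus B$ and a symmetric function
$c:Y^2\to[0,\infty)$ such that $c(x,y)=0$ if $d(x,y)>r_0$, the numbers
$m(y)=\sum_xc(x,y)$ are positive with sum $1$, and for all $g:Y\to\C$ with
$\diam\supp g\le n$
\begin{align}
2h\sum_ym(y)|g(y)|&\le\sum_{x,y}c(x,y)|g(x)-g(y)|,\label{eq:l1}\\
h^2\sum_ym(y)|g(y)|^2&\le\sum_{x,y}c(x,y)|g(x)-g(y)|^2.\label{eq:l2}
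\end{align}
\end{lemma}

\begin{proof}
It suffices to obtain \eqref{eq:l1} for characteristic functions. Indeed,
integration over the level sets of $|g|$ then gives \eqref{eq:l1} in general.
As in Cheeger's inequality, \eqref{eq:l2} follows by applying \eqref{eq:l1} to
$|g|^2$ and using the Cauchy--Schwarz inequality together with
$\sum c(x,y)(|g(x)|+|g(y)|)^2\le4\sum m|g|^2$.

Let property A fail for $(r,\veps)$, where $\veps\le1$, and set $r_0=r+6$,
$h=\veps/6$. Suppose that no pair $(Y,c)$ exists for some $n$ and
$B\ne\emptyset$. Let $K\subset Z$ be finite and let $\Gamma$ be the set of
pairs $(x,y)\in(K\setminus B)^2$ with $d(x,y)\le r_0$. For
$F\subset K\setminus B$ of diameter $\le n$ define on $\Gamma$
\[
\xi_F(x,y)=h\big(1_F(x)+1_F(y)\big)-|1_F(x)-1_F(y)| .
\]
Some combination $\sum_Ft_F\xi_F$ with $t_F\ge0$ is strictly positive on
$\Gamma$. Otherwise, separation of convex sets gives a nonzero $c\ge0$ on
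$\Gamma$ with $\sum c\,\xi_F\le0$ for all $F$. After symmetrization and
normalization this is \eqref{eq:l1} for characteristic functions, on
$Y=\{m>0\}$, which we have excluded.

So $a_F=t_F1_F$ and $w=\sum_Fa_F$ satisfy
$\sum_F|a_F(x)-a_F(y)|<h(w(x)+w(y))$ on $\Gamma$. Taking $x=y$ shows that
$w>0$ on $K\setminus B$. For $\phi_F=a_F/w$ and $(x,y)\in\Gamma$ we get
\[
\sum_F|\phi_F(x)-\phi_F(y)|
\le\frac{2\sum_F|a_F(x)-a_F(y)|}{\max(w(x),w(y))}\le4h .
\]
Let $\chi=\min(1,h\dist(\cdot,B)/r_0)$. The functions $1-\chi$ and
$\chi\phi_F$ satisfy \eqref{eq:A} on $K$ for $(r_0,6h)$, with
$\theta=\max(n,\diam B+2r_0/h)$ independent of $K$. Compose them with a map
$X\to Z$ which moves points by at most $3$. This gives \eqref{eq:A} for
$(r,\veps)$ on all finite subsets of $X$, with $\theta+6$ in place of
$\theta$, a contradiction.
\end{proof}

Roe and Willett \cite{RW} build ghosts from graph Laplacians of bounded degree.
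We use the random walk defined by $c$, which is a contraction on every
$\ell^p$ whatever the degrees.

\begin{lemma}\label{lm:block}
Assume that $X$ does not have property A and $1<p<\infty$. There is $\rho<1$
such that for each $n$ and each bounded $B$ there are a bounded Borel set
$D\subset X\setminus B$ and a finite rank contraction $T=1_DT1_D$ on $\ch$, of
propagation $\le r_0+2$, such that:
\begin{itemize}
\item[(i)] $1$ is an eigenvalue of $T$;
\item[(ii)] $\|T1_F\|\le\rho$ if $\diam F\le n$;
\item[(iii)] $\|(\lambda-T)^{-1}\|\le2+(|\lambda-\frac12|-\frac12)^{-1}$ for
$\lambda\in\T\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:graph} to $n+2$ and the closed $1$-neighborhood of $B$.
The operator $\Pi g(x)=m(x)^{-1}\sum_yc(x,y)g(y)$ is a contraction on
$\ell^q(Y,m)$ for $1\le q\le\infty$ and is self-adjoint for $q=2$. Let
$P=(1+\Pi)/2$. Then $P1=1$, and $0\le P\le1$ on $\ell^2(Y,m)$. If
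$\diam\supp g\le n+2$ then by \eqref{eq:l2}
\begin{equation}\label{eq:gap}
\|Pg\|_2^2\le\langle g,Pg\rangle
=\|g\|_2^2-\tfrac14\sum_{x,y} c(x,y)|g(x)-g(y)|^2\le(1-h^2/4)\|g\|_2^2 .
\end{equation}
Riesz--Thorin interpolation with $q=1$ or $q=\infty$ gives $\|P1_F\|\le\rho$ on
$\ell^p(Y,m)$ if $\diam F\le n+2$, where $\rho<1$ depends only on $h$ and $p$.

For $y\in Y$ choose a unit vector $e_y\ge0$ in $L^p(X,\mu)$ supported in
$B_y(1)$. These balls are disjoint; let $D$ be their union. Choose unit
vectors $v\in E$, $v'\in E'$ with $v'(v)=1$ and put
\[
Jg=\sum_ym(y)^{1/p}g(y)\,e_yv,\qquad
(Lu)(y)=m(y)^{-1/p}\int e_y^{p-1}v'(u)\,{\rm d}\mu .
\]
Then $J:\ell^p(Y,m)\to\ch$ and $L:\ch\to\ell^p(Y,m)$ are contractions and
$LJ=1$. The operator $T=JPL$ satisfies (i) and (ii), and (iii) follows from
$(\lambda-T)^{-1}=J(\lambda-P)^{-1}L+\lambda^{-1}(1-JL)$ and
$\|P-\frac12\|\le\frac12$. In the Hilbert space case $L=J^*$, so $T$ is
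self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
Bounded spaces have all four properties. Metric sparsification implies
operator norm localization on any metric space \cite[Prop.\ 4.1]{CTWY}. By
Lemma \ref{lm:sparse}, it remains to show that operator norm localization fails
if property A does. With $P$ as above, $P^k$ has norm $1$ and propagation
$\le kr_0$ on $\ell^2(Y,m)=L^2(X,m)$. By \eqref{eq:gap},
$\|P^k1_F\|\le(1-h^2/4)^{k/2}$ if $\diam F+2kr_0\le n$. The same holds for
$P^k\otimes1$. Given $c_0>0$, fix $k$ such that this bound is less than $c_0$,
and let $n\to\infty$. No $\theta$ can work for $r=kr_0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

In this section $S$ is a quasi-local operator, $S'$ is its transpose and
$\omega=\omega_S$. For any operator $T$ let $\nu(T)=\inf_{\|u\|=1}\|Tu\|$. If
$T$ is $S$ or $S'$, let $\nu(T|F)$ be the same infimum over the vectors
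supported in $F$, and set
\[
\nu_\vk(T)=\inf_{r>0}\lim_{x\to\vk}\nu(T|B_x(r)),\qquad
\nu_\infty(T)=\sup_{B\text{ ball}}\nu(T|X\setminus B).
\]
Clearly $\nu_\infty(T)\le\nu_\vk(T)$. The dual of $1_F\ch$ is $1_F\ch'$. So if
$\{T,\tilde T\}=\{S,S'\}$, the duality between lower bounds and surjectivity
gives:
\begin{itemize}
\item[(D1)] if $\nu(\tilde T|F)>b>0$, then each $v$ supported in $F$ equals
$1_FTu$ for some $u$ with $\|u\|\le\|v\|/b$;
\item[(D2)] if each $v$ supported in $F$ is of the form $1_FTu$, then
$\nu(\tilde T|F)>0$.
\end{itemize}
We shall use the cutoffs $f_{x,r,t}=(1-(d(x,\cdot)-r)_+/t)_+$, which are
$1/t$-Lipschitz, equal to $1$ on $B_x(r)$ and to $0$ outside $B_x(r+t)$. The
first lemma is known \cite{ST,SZ}; we include the proof to show that no
geometry is involved.

\begin{lemma}\label{lm:comm}
Let $\gamma(t)$ be the supremum of $\|[S,f]\|$ over the $1/t$-Lipschitz
functions $f:X\to[0,1]$. Then $\gamma(t)\to0$ as $t\to\infty$.
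\end{lemma}

\begin{proof}
Let $F_k=\{k\le Nf<k+1\}$ for $0\le k\le N$, and $f_N=\sum_k(k/N)1_{F_k}$. Then
$|f-f_N|\le1/N$ and $[f_N,S]=\sum_{k,l}\frac{k-l}N1_{F_k}S1_{F_l}$. By
disjointness of supports, the terms with $k-l=1$ have a sum of norm at most
$\|S\|/N$, and so do those with $k-l=-1$. If $|k-l|\ge2$ then
$\dist(F_k,F_l)\ge t/N$. Hence $\gamma(t)\le4\|S\|/N+(N+1)^2\omega(t/N)$ for
every $N$.
\end{proof}

\begin{lemma}\label{lm:nu}
We have $\nu(S^\vk)=\nu_\vk(S)$ and $\nu((S^\vk)')=\nu_\vk(S')$. Hence $S^\vk$
is invertible if and only if $\nu_\vk(S)$ and $\nu_\vk(S')$ are positive, and
then both equal $\|(S^\vk)^{-1}\|^{-1}$.
\end{lemma}

\begin{proof}
The first equality follows from the definition of $\ch^\vk$. Unit vectors
$w_x\in\ch'$ supported in $B_x(r)$ define a functional
$w[u_x]=\lim_\vk w_x(u_x)$ of norm $1$ on $\ch^\vk$, and
$\|(S^\vk)'w\|\le\lim_\vk\|S'w_x\|$. Thus $\nu((S^\vk)')\le\nu_\vk(S')$.

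Conversely, let $0<b<\nu_\vk(S')$, let $t>0$, and let $v=[v_x]$ be a unit
vector with $v_x$ supported in $B_x(r)$. By (D1), for $x$ in a set belonging to
$\vk$ there is $u_x$ with $\|u_x\|\le\|v_x\|/b$ and $f_{x,r,t}Su_x=v_x$. Then
$u=[f_{x,r,t}u_x]\in\ch^\vk$ satisfies $\|u\|\le1/b$ and
$\|S^\vk u-v\|\le\gamma(t)/b$. So for every functional $w$ on $\ch^\vk$
\[
b\,|w(v)|\le\|(S^\vk)'w\|+\gamma(t)\|w\| .
\]
Let $t\to\infty$ and take the supremum over $v$ to get $\nu((S^\vk)')\ge b$.
\end{proof}

In the next two lemmas $(T,\cg,q)$ is either $(S,\ch,p)$ or, if $p<\infty$, the
triple $(S',\ch',p')$ with $p'$ the conjugate exponent. In both cases $\cg$ is
the $\ell^q$ direct sum of the spaces $1_{F_i}\cg$, for every countable Borel
partition $(F_i)$ of $X$. The use of sparsification in the following proof goes
back to \cite{CTWY,SW,SZ}.

\begin{lemma}\label{lm:local}
Assume that $q=\infty$ or that $X$ has property A. For each $\veps>0$ there is
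$\theta$ such that for every $u\ne0$ in $\cg$ there is a Borel function
$f:X\to[0,1]$ with
\[
\diam\supp f\le\theta,\qquad fu\ne0,\qquad
\frac{\|Tfu\|}{\|fu\|}\le\frac{\|Tu\|}{\|u\|}+\veps .
\]
\end{lemma}

\begin{proof}
Let $\|u\|=1$, $0<\delta<1$ and $t>0$. If $q=\infty$, choose $i$ with
$\|1_{Q_i}u\|\ge1-\delta$ and take $f=f_{x_i,1,t}$. Then $\|fu\|\ge1-\delta$
and $\|Tfu\|\le\|Tu\|+\gamma(t)$.

If $q<\infty$, apply Lemma \ref{lm:sparse} to the measure $m(F)=\|1_Fu\|^q$. We
get finitely many sets $Y_k$, at mutual distances $\ge3t$ and of diameter
bounded in terms of $t$ and $\delta$, whose union $Y$ satisfies
$\|u-1_Yu\|\le\delta$. The closed $t$-neighborhoods $G_k$ of the $Y_k$ are
disjoint. The operator $\sum_{k\ne l}1_{G_k}T1_{Y_l}$ is four times the
average, over all sets $I$ of indices, of
$(\sum_{k\in I}1_{G_k})T(\sum_{l\notin I}1_{Y_l})$. So its norm is at most
$4\omega(t)$, and therefore
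\[
\Big(\sum_k\|1_{G_k}T1_{Y_k}u\|^q\Big)^{1/q}
\le\|T1_Yu\|+4\omega(t)\le\|Tu\|+\delta\|T\|+4\omega(t).
\]
We also have $(\sum_k\|1_{Y_k}u\|^q)^{1/q}\ge1-\delta$ and
$\|(1-1_{G_k})T1_{Y_k}\|\le\omega(t)$. Hence some $f=1_{Y_k}$ satisfies
$fu\ne0$ and
\[
\frac{\|Tfu\|}{\|fu\|}
\le\frac{\|Tu\|+\delta\|T\|+4\omega(t)}{1-\delta}+\omega(t).
\]
In both cases it suffices to take $\delta$ small and $t$ large, independently
of $u$.
\end{proof}

The next step is the successive localization argument of Lindner and Seidel
\cite{LS}.

\begin{lemma}\label{lm:min}
If $q=\infty$ or $X$ has property A, then $\nu_\infty(T)=\nu_\vk(T)$ for some
$\vk\in X^\dagger$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and let $\theta_k$ correspond to $\veps=2^{-k}$ in Lemma
\ref{lm:local}. For each $n$ choose a unit vector $u_n$ supported outside
$B_o(n)$ with $\|Tu_n\|\le\nu_\infty(T)+2^{-n}$. Apply Lemma \ref{lm:local}
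repeatedly, with $\veps=2^{-n},2^{-n+1},\dots,2^{-1}$. We obtain functions
$f_n,\dots,f_1$, depending on $n$, with $\diam\supp f_k\le\theta_k$, such that
the vectors $u_{n,k}=f_k\cdots f_nu_n$ are nonzero and
\[
\|Tu_{n,k}\|\le(\nu_\infty(T)+2^{1-k})\|u_{n,k}\|,\qquad 1\le k\le n .
\]
Since $u_{n,1}\ne0$, the product $f_1\cdots f_n$ is nonzero at some point
$y_n\notin B_o(n)$. Then $u_{n,k}$ is supported in $B_{y_n}(\theta_k)$ for all
$k\le n$. An ultrafilter $\vk$ which contains all the sets
$\{y_n\mid n\ge k\}$ belongs to $X^\dagger$ and satisfies
$\nu_\vk(T)\le\nu_\infty(T)+2^{1-k}$ for every $k$.
\end{proof}

For $p\in\{1,\infty\}$ and arbitrary $X$, this lemma applies to only one of
$S,S'$. We reach the other by gluing local solutions.

\begin{lemma}\label{lm:glue}
Assume that $X$ has property A or that $p\in\{1,\infty\}$. If all the $S^\vk$
are invertible, then $\nu_\infty(S)>0$ and $\nu_\infty(S')>0$.
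\end{lemma}

\begin{proof}
For $1<p<\infty$ this follows from Lemmas \ref{lm:nu} and \ref{lm:min}. Let
$(T,\tilde T)$ be $(S,S')$ if $p=\infty$ and $(S',S)$ if $p=1$, so that $T$
acts in a space $\cg$ with $q=\infty$. The same lemmas give $b>0$ with
\[
b<\nu_\infty(T)\le\nu_\vk(T)=\nu_\vk(\tilde T)
\qquad\text{for all }\vk\in X^\dagger .
\]
Fix $t$ such that $\gamma=\gamma(t)$ satisfies
$2\gamma(\|T\|/b^2+1/b)\le1/2$. Set $r=2t+3$ and $f_i=f_{x_i,1,t}$. Let $I$ be
the set of $i$ such that $\nu(T|B_{x_i}(r))>b$ and
$\nu(\tilde T|B_{x_i}(r))>b$. The set $\{x_i\mid i\notin I\}$ is bounded,
because every unbounded set belongs to some $\vk\in X^\dagger$. Say that $j$ is
\emph{near} $i$ if $d(x_i,x_j)\le t+2$. Let $F$ be the union of the $Q_i$ such
that all $j$ near $i$ lie in $I$. Then $X\setminus F$ is bounded.

Let $v\in\cg$ be supported in $F$, with $\|v\|\le1$. By (D1), for $i\in I$
there is $u_i$ with $\|u_i\|\le1/b$ and $1_{B_{x_i}(r)}(Tu_i-v)=0$. As
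$q=\infty$, there is $u\in\cg$ with $\|u\|\le1/b$ and
$1_{Q_i}u=1_{Q_i}u_i$ for $i\in I$. If $i,j\in I$ are near each other then
$f_jT(u_i-u_j)=0$, so
\[
b\,\|1_{Q_j}(u_i-u_j)\|\le b\,\|f_j(u_i-u_j)\|\le\|Tf_j(u_i-u_j)\|
\le2\gamma/b .
\]
The function $f_i$ vanishes on $Q_j$ unless $j$ is near $i$. So for each $Q_i$
in the union $F$ we get $\|f_i(u-u_i)\|\le2\gamma/b^2$, and then
\[
\|1_{Q_i}(Tu-v)\|\le\|f_iT(u-u_i)\|\le2\gamma\|T\|/b^2+2\gamma/b\le1/2 .
\]
Thus $\|1_FTu-v\|\le1/2$ with $\|u\|\le1/b$. By iteration, $1_FT$ maps $\cg$
onto $1_F\cg$, and (D2) gives $\nu_\infty(\tilde T)\ge\nu(\tilde T|F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Let $S=A-\lambda$. If some $S^\vk$ is not invertible, then $\nu_\vk(T)=0$
for $T=S$ or $T=S'$. We may then choose inductively unit vectors $u_n$,
supported in pairwise disjoint balls, such that $Tu_n\to0$. Since
$\|u_n-u_m\|\ge1$ for $n\ne m$, no subsequence converges. So $T$, and hence
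$S$, is not Fredholm. This uses no assumption on $X$ or $\lambda$.

Now let $\lambda\ne0$ and assume that all the $S^\vk$ are invertible. By Lemma
\ref{lm:glue} there are a ball $B$ and $b>0$ such that for all $u$
\[
b\,\|u-1_Bu\|\le\|Su\|+\|S\|\,\|1_Bu\|,\qquad
|\lambda|\,\|1_Bu\|\le\|Su\|+\|1_BAu\| .
\]
So $\|u\|\le C(\|Su\|+\|1_BAu\|)$. Since $1_BA$ is compact, $S$ has closed
range and finite dimensional kernel. The same argument applies to $S'$, because
$1_BA'=(A1_B)'$ is compact. Hence $S$ is Fredholm.

(b) Choose $T_n,D_n$ as in Lemma \ref{lm:block}, with $D_n$ disjoint from
$B_o(n)\cup D_1\cup\dots\cup D_{n-1}$. The strong sum $A=\sum_nT_n$ is a
locally compact contraction of finite propagation, and $1$ is an eigenvalue of
infinite multiplicity. If $r$ is fixed and $x$ is far from $o$, the ball
$B_x(r)$ meets no $D_n$ with $n<2r$. Then $\|A1_{B_x(r)}\|\le\rho$, so
$\|A^\vk\|\le\rho$.
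\end{proof}

We end this section by showing that, in the Hilbert space case, \eqref{eq:main}
cannot hold on a larger $*$-algebra of locally compact operators which is stable
under multiplication by characteristic functions.

\begin{proposition}\label{pr:max}
Let $p=2$ and let $E$ be a Hilbert space. Let $A$ be locally compact but not
quasi-local, and assume that the ultrapowers of $A$ and $A^*$ preserve each
$\ch^\vk$. Then for some Borel sets $F,G$ the positive operator
$1_GA^*1_FA1_G$ is not compact, although all its localizations vanish.
\end{proposition}

\begin{proof}
There are $\veps>0$ and sets $F,G$ arbitrarily far apart with
$\|1_FA1_G\|>2\veps$. If one of them meets a given ball $B$, the other is far
from $B$. Since $1_BA$ and $A1_B$ are compact, removing $B$ from both sets then
changes the norm very little. After truncation we obtain inductively bounded
sets $F_n,G_n$, at distance $\ge n$ from each other and from all earlier ones,
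with $\|1_{F_n}A1_{G_n}\|>\veps$. Let $F=\bigcup F_n$ and $G=\bigcup G_n$. Then
$1_FA1_G$ is not compact. A distant ball of given radius cannot meet both $F$
and $G$, so for each $\vk$ one of $1_F^\vk,1_G^\vk$ is zero.
\end{proof}

\section{Applications}\label{s:appl}

We first deduce Theorem \ref{th:group} and then turn to differential operators.
From here on $E=\C$.

\subsection{Locally compact groups}

Let $X$ be as in \S\ref{ss:group}. Then $X$ is exact if and only if it has
property A, by \cite[Th.\ A]{BCL} and \cite[Cor.\ 2.9]{DL}.

\begin{lemma}\label{lm:compare}
If $p<\infty$ and $A\in\re_p$, then
$\spec(A^\vk)\setminus\{0\}=\spec(A_\vk)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Define $\iota:L^p\to\ch^\vk$ by $\iota u=[U_x^{-1}u]$. If $u_x$ is supported in
$B_x(r)$, then the $U_xu_x$ are supported in one ball $B$. Since $A_\vk1_B$ is
compact, the norm limit $W[u_x]=\lim_\vk A_\vk U_xu_x$ exists and defines a
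bounded map $W:\ch^\vk\to L^p$. Clearly $W\iota=A_\vk$. Also $\iota W=A^\vk$,
because $\lim_\vk\|(\tau_x(A)-A_\vk)1_B\|=0$. The products $W\iota$ and
$\iota W$ have the same nonzero spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
(a) For $p<\infty$ and nonzero spectral values, use Theorem \ref{th:main} and
Lemma \ref{lm:compare}. If $X$ is discrete, the value $0$ is handled by passing
to $A+1$. If not, $0$ belongs to both sides of \eqref{eq:group}, since $A$ and
$A_\vk$ are locally compact. Transposition maps $\re_1$ isometrically onto
$\re_\infty$ and commutes with $A\mapsto A_\vk$, which gives the case
$p=\infty$.

(b) \emph{Necessity.} The set $M$ is closed, and $\Lambda\subset M$ by Remark
\ref{re:zero} and Lemma \ref{lm:compare}. The set of all $A_\vk$ is a
continuous image of the compact space $X^\dagger$, so it is compact and
metrizable in the local topology. On this set, local convergence implies strong
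convergence of the operators and of their transposes. So for each $k$ the pairs
$(A_\vk,\lambda)$ with $\nu(A_\vk-\lambda)\ge1/k$ and
$\nu(A_\vk'-\lambda)\ge1/k$ form a closed set. Hence
$\bigcup_\vk\spec(A_\vk)$ is the projection of a $G_\delta$ set, and is
analytic.

\emph{Construction.} If $M=\emptyset$ take $A=0$. Otherwise let $T_n,D_n$ be
given by Lemma \ref{lm:block}, with $e_y=U_y^{-1}e$ for one fixed continuous
function $e$. We shall choose numbers $z_n\in M$. A \emph{block of type $n$} is
a set $gD_n$ together with the operator $z_n\tau_{g^{-1}}(T_n)$. For any family
of blocks at mutual distances $\ge1$, the sum $A$ of their operators is a
contraction. Its kernel has the form $\sum a_{yy'}\,e_y\otimes e_{y'}^{p-1}$,
where $|a_{yy'}|\le1$, $a_{yy'}=0$ if $d(y,y')>r_0$, and the balls $B_y(1)$
are at mutual distances $\ge1$. Hence $A\in\re_p$.

Let $W_n$ be the union of the blocks of type $n$. Call $n$ \emph{visible from
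$\vk$} if $\lim_{x\to\vk}\dist(x,W_n)<\infty$. We claim that
\begin{equation}\label{eq:visible}
\T\cap\spec(A^\vk)=\overline{\{z_n\mid n\text{ is visible from }\vk\}} .
\end{equation}
If $n$ is visible, translates of an eigenvector of $T_n$ show that $z_n$ is an
eigenvalue of $A^\vk$. Now let $\lambda\in\T$ lie outside the right hand side.
By Lemma \ref{lm:block}(iii) there is $b\in(0,1-\rho]$ such that
$\nu(z_nT_n-\lambda)\ge b$ for all visible $n$. Fix $r$. For $x$ in a set
belonging to $\vk$, each block which meets $B_x(r)$ has a type which is visible
or at least $2r$. In the second case we use Lemma \ref{lm:block}(ii). Since $A$
is block diagonal and vanishes off the blocks, we get
$\nu(A-\lambda|B_x(r))\ge b$, and so $\nu(A^\vk-\lambda)\ge b$. A spectral
value of modulus one of a contraction is an approximate eigenvalue. This proves
\eqref{eq:visible}.

Now we arrange the blocks in finite \emph{clusters}. For odd $n$, the block
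$D_n$ is a cluster by itself, and we let these $z_n$ run through a countable
dense subset of $M$, taking each value infinitely often. If
$\Lambda\ne\emptyset$, write $\Lambda=\Phi(\N^\N)$ with $\Phi$ continuous.
Number the nonempty finite sequences $s$ of natural numbers by distinct even
integers $n(s)$, and put $z_{n(s)}=\Phi(s,0,0,\dots)\in\Lambda$. Fix translates
$h_sD_{n(s)}$ at mutual distances $\ge1$. For each nonempty finite sequence
$t$, form the cluster $C_t$ of the blocks $h_sD_{n(s)}$ with $s$ an initial
segment of $t$. Enumerate all the clusters. Translate the $k$-th one by an
element $g_k$ such that the translated cluster and the point $g_k$ are at
distance $\ge k$ from all earlier translated clusters. Let $A$ be the resulting
operator.

The numbers $z_n$ with $n$ odd are eigenvalues of $A$ of infinite multiplicity,
and $\T\cap\spec(A)\subset M$ by Lemma \ref{lm:block}(iii). So
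$\T\cap\spe(A)=M$.

An odd type occurs only once, so it is never visible. A distant ball of given
radius meets at most one cluster. Hence, if $n(s)$ and $n(s')$ are visible from
the same $\vk$, then one of $s,s'$ is an initial segment of the other. So the
numbers $z_n$ in \eqref{eq:visible} form either a finite subset of $\Lambda$,
or a sequence in $\Lambda$ which converges to $\Phi(\sigma)$ for some
$\sigma\in\N^\N$. Thus $\T\cap\spec(A^\vk)\subset\Lambda$.

Conversely, let $\sigma\in\N^\N$. Let $k_j$ be the number of the cluster
$C_{(\sigma_1,\dots,\sigma_j)}$ and let $\vk$ contain all the tails of the
sequence $(g_{k_j})$. If $s$ is an initial segment of $\sigma$, then
$g_{k_j}h_sD_{n(s)}$ is a block for large $j$, so $n(s)$ is visible from $\vk$.
Hence $\Phi(\sigma)\in\spec(A^\vk)$. Lemma \ref{lm:compare} finishes the proof.
\end{proof}

\subsection{Unbounded operators}

Let $p=2$. Then $\ql$ is a $C^*$-algebra and $A\mapsto A^\vk$ is a
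$*$-homomorphism. If $H$ is self-adjoint and $R=(H-z)^{-1}\in\ql$ for one $z$,
then this holds on the whole resolvent set. As in \cite[\S4.1]{G}, $R^\vk$ is
the resolvent of a self-adjoint operator $H^\vk$ in a closed subspace of
$\ch^\vk$, and
$\spec(H^\vk)=\{\lambda\mid(\lambda-z)^{-1}\in\spec(R^\vk)\}$. If $X$ has
property A, then Theorem \ref{th:main} and the spectral mapping theorem give
\begin{equation}\label{eq:H}
\spe(H)=\textstyle\bigcup_{\vk\in X^\dagger}\spec(H^\vk).
\end{equation}

\subsection{Differential operators}

\subsubsection{Schr\"odinger operators}

Let $X$ be a complete connected noncompact Riemannian manifold, with its volume
measure and its Laplacian $\Delta\ge0$. Let $a$ be a real $C^1$ vector field and
$V$ a real locally bounded Borel function such that
\[
\fq(u)=\int\big(|\nabla u+\rmi au|^2+V|u|^2\big)
\]
is bounded from below on the $L^2$-unit vectors of $C_{\rm c}^\infty(X)$. We
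call the corresponding Friedrichs extension $H$ a \emph{semibounded
Schr\"odinger operator}. No condition at infinity is imposed on the curvature
or on the magnetic field.

\begin{theorem}\label{th:schr}
The relation \eqref{eq:H} holds for all semibounded Schr\"odinger operators on
$X$ if and only if $X$ has property A. If property A fails, there are a smooth
$V$ and $c_1>0$ such that $H=\Delta+V$ satisfies
\[
H\ge0,\qquad 0\in\spe(H),\qquad
\spec(H^\vk)\subset[c_1,\infty)\ \text{ for all }\vk\in X^\dagger .
\]
If moreover $X$ has positive injectivity radius and its curvature tensor is
bounded with all its covariant derivatives, then $V$ can be chosen bounded with
all its derivatives.
\end{theorem}

In particular, on an infinite normal covering of a closed manifold,
\eqref{eq:H} holds for all $\Delta+V$ with $V$ smooth and bounded exactly when
the deck group is exact. An example of a graph on which the analogous formula
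fails was given in \cite{BDE}. The potential will come from the following
lemma, which is proved in the Appendix.

\begin{lemma}\label{lm:weight}
If $X$ does not have property A, then there are a smooth function $w>0$ and
$c_1>0$ such that:
\begin{itemize}
\item[(i)] for each $r$, and all $x$ outside a bounded set depending on $r$, we
have $\int|\nabla f|^2w\ge c_1\int|f|^2w$ for all smooth $f$ supported in
$B_x(r)$;
\item[(ii)] there are Lipschitz functions $\chi_n\ne0$ with disjoint compact
supports such that $\int|\nabla\chi_n|^2w\big/\int\chi_n^2w\to0$.
\end{itemize}
Under the last hypothesis of Theorem \ref{th:schr}, one can also arrange that
$|\nabla^kw|\le C_kw$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:schr}]
We first show that the resolvent of $H$ always belongs to $\ql$. We may assume
$H\ge1$. For real Lipschitz $f$ and compactly supported Lipschitz $v$ we have
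the usual localization identity
\begin{equation}\label{eq:ims}
\fq(fv)=\operatorname{Re}\fq(f^2v,v)+\|v\nabla f\|^2 .
\end{equation}
Let $0\le f\le1$. Adding the identities for $f$ and $(2-f^2)^{1/2}$ gives
$\fq(fv)\le C\fq(v)$. So $f$ acts boundedly on the form domain, and
\eqref{eq:ims} extends to that domain. For $v=H^{-1}u$ we get
\begin{equation}\label{eq:ims2}
\|fv\|^2\le\fq(fv)=\operatorname{Re}\langle f^2v,u\rangle+\|v\nabla f\|^2 .
\end{equation}
If $u$ is supported in $G$ and $f=\min(1,\dist(\cdot,G)/t)$, this gives
$\|fv\|\le\|u\|/t$. So $H^{-1}$ is quasi-local. If $f$ has compact support,
then $fH^{-1}$ is bounded with values in the Sobolev space of order one, hence
compact by Rellich's theorem. Thus $H^{-1}\in\ql$, and property A implies
\eqref{eq:H}.

Now let $w$ be as in Lemma \ref{lm:weight}, $a=0$ and
$V=-(\Delta\sqrt w)/\sqrt w$. The bounds $|\nabla^kw|\le C_kw$, when they
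hold, make $V$ bounded with all its derivatives. Integration by parts gives
$\fq(f\sqrt w)=\int|\nabla f|^2w$. So $H\ge0$, and $0\in\spe(H)$ by (ii) and
the min-max principle.

Put $R=(H+1)^{-1}$. Let $u$ be a unit vector supported in $B_x(r)$, and set
$v=Ru$, $f=f_{x,r,t}$ and $\alpha=\langle u,Ru\rangle=\langle u,fv\rangle$. For
distant $x$, property (i) and \eqref{eq:ims2}, applied to $H+1$, give
\[
(1+c_1)\alpha^2\le(1+c_1)\|fv\|^2\le\fq(fv)+\|fv\|^2\le\alpha+t^{-2}.
\]
Let $x\to\vk$ and then $t\to\infty$. We obtain $0\le R^\vk\le(1+c_1)^{-1}$,
which means $\spec(H^\vk)\subset[c_1,\infty)$.
\end{proof}

\subsubsection{Stark Hamiltonian}

The metric may be adapted to the operator. Let $0\le\beta<1$ and
$\varrho(x)=(1+|x|^2)^{-\beta/2}$ on $\R^d$. Give $\R^d$ the Lebesgue measure
and the metric $d_\beta(x,y)=|\varrho(x)x-\varrho(y)y|$. This space is
isometric to Euclidean space, so it has property A.

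\begin{proposition}
Let $V$ be real and locally bounded, with $V\ge-C\varrho^{-2}$. Then the
closure $H$ of $\Delta+V$ on $C_{\rm c}^\infty(\R^d)$ satisfies \eqref{eq:H},
the localizations being taken for $d_\beta$.
\end{proposition}

The Stark Hamiltonian $\Delta+x_1$ is covered by $\beta=1/2$.

\begin{proof}
$H$ is self-adjoint by the Faris--Lavine theorem \cite[Th.\ X.38]{RS}. Let
$R=(H+\rmi)^{-1}$. From \eqref{eq:ims} with $f=\varrho$ we get
$\|\varrho\nabla v\|\le C\|(H\pm\rmi)v\|$ for $v\in C_{\rm c}^\infty$, so $R$
is locally compact. If $f:\R^d\to[0,1]$ is $1/t$-Lipschitz for $d_\beta$, then
$|\nabla f|\le\varrho/t$. For $v_1,v_2\in C_{\rm c}^\infty$
\[
\langle(H-\rmi)v_1,[f,R](H+\rmi)v_2\rangle
=\langle\nabla v_1,v_2\nabla f\rangle-\langle v_1\nabla f,\nabla v_2\rangle .
\]
Hence $\|[f,R]\|\le C/t$. Taking $f=\min(1,\dist(\cdot,G)/t)$ shows that
$\omega_R(t)\le C/t$, so $R\in\ql$.
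\end{proof}

\section{Appendix}\label{s:app}

We prove Lemma \ref{lm:weight}, keeping the notation of Lemma \ref{lm:graph}.
It suffices to consider real functions $f$.

\subsection{Arbitrary manifolds}

Let $(Y,c)$ correspond to $n+2$, let $K$ be the closed $r_0$-neighborhood of
$Y$, and let $\veps=(h/4r_0)^2$. We claim that there is a probability measure
$\sigma$ on $K$ such that
\begin{equation}\label{eq:sigma}
\int|\nabla f|^2{\rm d}\sigma\ge\veps\int f^2{\rm d}\sigma
\quad\text{for all smooth $f$ with }\diam\supp f\le n+2 .
\end{equation}
If not, the Hahn--Banach theorem in $C(K)$ gives finitely many such functions
$f_i$ with $\sum|\nabla f_i|^2<\veps\sum f_i^2$ on $K$. Then
$g_i=f_i^2/\sum_jf_j^2$ satisfy $\sum|\nabla g_i|\le4\sqrt\veps$ on $K$.
Integrating along a minimizing geodesic, we get $\sum_i|g_i(x)-g_i(y)|\le h$
whenever $c(x,y)\ne0$. Summing \eqref{eq:l1} over the $g_i$ gives $2h\le h$,
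which is absurd.

Next we smooth $\sigma$. Choose compactly supported smooth vector fields
$\xi_1,\dots,\xi_N$ which span the tangent spaces over $K$, and let
$\Psi_\tau=\exp(\tau_1\xi_1)\circ\dots\circ\exp(\tau_N\xi_N)$. For $\tau$ in a
small ball of $\R^N$, the diffeomorphism $\Psi_\tau$ is $2$-Lipschitz and moves
points by at most $1$, and $\tau\mapsto\Psi_\tau(x)$ is a submersion for $x$
near $K$. Average the measures $(\Psi_\tau)_*\sigma$ against a smooth
probability density with compact support in this ball. The result has a smooth
density $w_n$, of integral $1$, supported within distance $1$ of $K$. Applying
\eqref{eq:sigma} to $f\circ\Psi_\tau$ gives
\[
\textstyle\int|\nabla f|^2w_n\ge(\veps/4)\int f^2w_n
\qquad\text{if }\diam\supp f\le n .
\]
By Lemma \ref{lm:graph} we may assume that the closed $2$-neighborhoods of the
sets $\supp w_n$ are disjoint and tend to infinity. Let $\chi_n$ be a Lipschitz
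function supported in the $n$-th neighborhood and equal to $1$ near
$\supp w_n$.

On a connected noncompact manifold the equation $\Delta v+v=0$ has a smooth
positive solution \cite[Th.\ 2.1]{Su}. For $w_0=v^2$ and all
$f\in C_{\rm c}^\infty$ we have
\[
\textstyle\int|\nabla f|^2w_0=\int(|\nabla(fv)|^2+f^2v^2)\ge\int f^2w_0 .
\]
Set $w=w_0+\sum_{n\ge1}M_nw_n$ with $M_n=n\int|\nabla\chi_n|^2w_0$. The
quotient in (ii) is at most $1/n$. A distant ball of radius $r$ meets
$\supp w_n$ for no $n$ with $1\le n<2r$, so (i) holds with
$c_1=\min(1,\veps/4)$.

\subsection{Bounded potentials}

Assume now the bounds on the injectivity radius and the curvature. The constants
$C$ below depend only on $X,r_0,h$. Join two points of $Z$ if their distance is
at most $8$. This gives a connected graph of degree at most some $N$. Let
$\ell$ be its path metric; then $d\le8\ell\le C(d+1)$ on $Z$. Choose smooth
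functions $0\le\zeta_z\le1$, equal to $1$ on $B_z(3)$ and supported in
$B_z(4)$, whose derivatives of each order are bounded uniformly in $z\in Z$.
Put $b=1/(4N)$ and
\[
\eta_y=\textstyle\sum_{z\in Z}b^{\ell(y,z)}\zeta_z,\qquad y\in Z .
\]
The balls $B_z(3)$ cover $X$, and adjacent points have comparable coefficients.
At most $N^k$ points are at path distance $k$ from a given one. Therefore, for
$t\ge0$,
\begin{equation}\label{eq:eta}
|\nabla^k\eta_y|\le C_k\eta_y,\qquad \sum_{y\in Z}\eta_y\le C,\qquad
\int_{d(y,\cdot)\ge t}\eta_y\le C\,2^{-t/4}.
\end{equation}

For $f\in C_{\rm c}^\infty$ let $g(z)$ be the mean of $f$ on $B_z(4)$, and let
$G(z)=\int_{B_z(12)}|\nabla f|^2$. The Poincar\'e inequality holds on balls of
bounded radius with a uniform constant \cite{Bu}. So
\[
\textstyle\int_{B_z(4)}|f-g(z)|^2\le CG(z),\qquad
|g(z)-g(z')|^2\le CG(z)\ \text{ if }\ell(z,z')=1 .
\]
By the Cauchy--Schwarz inequality,
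$|g(z)-g(y)|^2\le C\sum_v2^{\ell(v,z)}G(v)$, where $v$ runs over a shortest
path from $y$ to $z$. Hence
\[
\sum_zb^{\ell(y,z)}|g(z)-g(y)|^2
\le C\sum_{v\in Z}b^{\ell(y,v)}G(v)\sum_{k\ge0}(2Nb)^k
\le C\int|\nabla f|^2\eta_y .
\]
It follows that for $x,y\in Z$ with $d(x,y)\le r_0$
\begin{equation}\label{eq:poinc}
\int|f-g(y)|^2\eta_y+|g(x)-g(y)|^2\le C\int|\nabla f|^2\eta_y .
\end{equation}

Let $Y_n$, with weights $m_n$, be given by Lemma \ref{lm:graph} for the scale
$n$, and arrange that $\dist(Y_n,Y_k)\ge2(n+k)$ for $n\ne k$. Set
\[
\textstyle w_n=\sum_{y\in Y_n}m_n(y)\eta_y,\qquad w=\sum_{n\ge1}w_n .
\]
By \eqref{eq:eta}, $w$ is smooth and positive and $|\nabla^kw|\le C_kw$. If $f$
is supported in a distant ball of radius $r$, then $g$ vanishes on $Y_n$ for
$n<2r+8$, and $\diam\supp g\le n$ for all other $n$. So \eqref{eq:l2} applies
to $g$ on every $Y_n$. Together with \eqref{eq:poinc} it gives
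\[
\int f^2w_n\le C\int|\nabla f|^2w_n+C\sum_{y\in Y_n}m_n(y)g(y)^2
\le C\int|\nabla f|^2w_n .
\]
Summing over $n$ proves (i). For (ii) take $\chi_n=(1-\dist(\cdot,Y_n)/n)_+$.
By \eqref{eq:eta} the integral of $w$ over $\supp\chi_n$ is at most $C$, so
$\int|\nabla\chi_n|^2w\le C/n^2$. On $B_y(1/2)$, for $y\in Y_n$, we have
$\chi_n\ge1/2$ and $\eta_y\ge1$. Hence $\int\chi_n^2w\ge1/C$, which completes
the proof. \qed

\begin{thebibliography}{99}

\bibitem{BN} G.~C.~Bell, A.~Nag\'orko, \emph{Property A and duality in linear
programming}, preprint, 2021.

\bibitem{BDE} J.~Breuer, S.~Denisov, L.~Eliaz, \emph{On the essential spectrum
of Schr\"odinger operators on trees}, Math. Phys. Anal. Geom. 21 (2018).

\bibitem{BCL} J.~Brodzki, C.~Cave, K.~Li, \emph{Exactness of locally compact
groups}, Adv. Math. 312 (2017), 209--233.

\bibitem{BNSWW} J.~Brodzki, G.~A.~Niblo, J.~\v{S}pakula, R.~Willett,
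N.~Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013),
583--603.

\bibitem{Bu} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci.
\'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem{CNQ} C.~Carvalho, V.~Nistor, Y.~Qiao, \emph{Fredholm conditions on
non-compact manifolds: theory and examples}, arXiv:1703.07953.

\bibitem{CTWY} X.~Chen, R.~Tessera, X.~Wang, G.~Yu, \emph{Metric sparsification
and operator norm localization}, Adv. Math. 218 (2008), 1496--1511.

\bibitem{CD} Y.~C.~Chung, X.~Du, \emph{Ideal structure of $\ell^p$ uniform Roe
algebras}, arXiv:2606.11586.

\bibitem{DL} S.~Deprez, K.~Li, \emph{Property A and uniform embedding for
locally compact groups}, J. Noncommut. Geom. 9 (2015), 797--819.

\bibitem{G} V.~Georgescu, \emph{On the essential spectrum of elliptic
differential operators}, J. Math. Anal. Appl. 468 (2018). Numbering refers to
the preprint of January 3, 2018.

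\bibitem{HS} R.~Hagger, C.~Seifert, \emph{Limit operators techniques on general
metric measure spaces of bounded geometry}, arXiv:1908.01985.

\bibitem{HR} N.~Higson, J.~Roe, \emph{Amenable group actions and the Novikov
conjecture}, J. Reine Angew. Math. 519 (2000), 143--153.

\bibitem{KT} J.~Kleinberg, \'E.~Tardos, \emph{Approximation algorithms for
classification problems with pairwise relationships: metric labeling and Markov
random fields}, J. ACM 49 (2002), 616--639.

\bibitem{LZZ} K.~Li, J.~Zhang, J.~Zhu, \emph{$K$-theoretic comparison of Roe
and quasi-local algebras via projections}, arXiv:2608.22439.

\bibitem{LS} M.~Lindner, M.~Seidel, \emph{An affirmative answer to a core issue
on limit operators}, J. Funct. Anal. 267 (2014), 901--917.

\bibitem{M} M.~M\u{a}ntoiu, \emph{Essential spectrum and Fredholm properties
for operators on locally compact groups}, arXiv:1510.05308.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics
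II}, Academic Press, 1975.

\bibitem{RW} J.~Roe, R.~Willett, \emph{Ghostbusting and property A}, J. Funct.
Anal. 266 (2014), 1674--1684.

\bibitem{Sa} H.~Sako, \emph{Property A and the operator norm localization
property for discrete metric spaces}, J. Reine Angew. Math. 690 (2014),
207--216.

\bibitem{ST} J.~\v{S}pakula, A.~Tikuisis, \emph{Relative commutant pictures of
Roe algebras}, Comm. Math. Phys. 365 (2019), 1019--1048.

\bibitem{SW} J.~\v{S}pakula, R.~Willett, \emph{A metric approach to limit
operators}, Trans. Amer. Math. Soc. 369 (2017), 263--308.

\bibitem{SZ} J.~\v{S}pakula, J.~Zhang, \emph{Quasi-locality and property A},
J. Funct. Anal. 278 (2020); arXiv:1809.00532.

\bibitem{Su} D.~Sullivan, \emph{Related aspects of positivity in Riemannian
geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{Z} J.~Zhang, \emph{Extreme cases of limit operator theory on metric
spaces}, arXiv:1807.09473.

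\end{thebibliography}

\end{document}
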